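\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}[1]{\mathtt{#1}}

\begin{document}

\begin{center}
\textbf{\LARGE Generalized Basis Reduction in Variable Dimension: Exponential Runs and a Polynomial-Time Algorithm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1992, Lov\'asz and Scarf extended LLL reduction to arbitrary norms and proved that their algorithm is polynomial in fixed dimension. This left open whether it is polynomial in variable dimension, and whether a reduced basis can be found in polynomial time by any method.

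We answer both questions for width norms of rational polytopes and every fixed reduction parameter $\delta\in(0,1)$. There are polytopes in $\R^n$ with $O(n)$ facets and encoding length $O(n^2)$ on which the Lov\'asz--Scarf algorithm makes $2^{\Omega(n)}$ swaps, in whatever order the swaps are chosen. Nevertheless, a reduced basis can always be computed in deterministic polynomial time. The first proof realizes a square complex by prescribed quotient norms. The second plants sublattices whose profiles descend at a prescribed rate.
\end{abstract}

\section{Introduction}

Let $F$ be a norm on $\R^n$. For a subspace $V$ put $F(x\mid V):=\min_{v\in V}F(x+v)$. To a basis $b_1,\dots,b_n$ of $\Z^n$ we attach its \emph{flag} and its \emph{profile},
\[
V_i:=\operatorname{span}_\R(b_1,\dots,b_i),\qquad \ell_i:=F(b_i\mid V_{i-1}).
\]
Fix $\delta\in(0,1)$. Following Lov\'asz and Scarf \cite{LS}, we call the basis \emph{$\delta$-reduced} if for all $i<n$
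\begin{align}
F(b_{i+1}+\mu b_i\mid V_{i-1})&\geq F(b_{i+1}\mid V_{i-1})\quad(\mu\in\Z),\tag{R1}\label{R1}\\
F(b_{i+1}\mid V_{i-1})&\geq\delta\,\ell_i.\tag{R2}\label{R2}
\end{align}
In their notation, $\delta=1-\varepsilon$ with $0<\varepsilon<1/2$.

The generalized basis reduction algorithm repeats the following operation. It picks an index $i$, adds a multiple of $b_i$ to $b_{i+1}$ so that \eqref{R1} holds, and \emph{swaps} $b_i$ and $b_{i+1}$ if \eqref{R2} then fails. Lov\'asz and Scarf pick the least index at which one of the conditions fails. We allow any choice. A \emph{run} is any sequence of these operations that starts from the standard basis and ends with a $\delta$-reduced basis.

In integer programming, $F$ is the width of a full-dimensional rational polytope $P$ given by inequalities:
\[
F_P(x):=\max_{y,y'\in P}\langle x,y-y'\rangle.
\]
The quotient norms are then values of linear programs. Cook, Rutherford, Scarf and Shallcross \cite{CRSS} implemented the algorithm in this setting; see also the survey \cite{AE}. We consider two problems.

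\medskip
\noindent\textbf{Problem 1:} For fixed $\delta$, is the number of swaps bounded by a polynomial in $n$ and the encoding length of $P$?

\smallskip
For Euclidean norms the algorithm is that of Lenstra, Lenstra and Lov\'asz \cite{LLL}, and it is polynomial. The proof uses that a swap preserves $\ell_i\ell_{i+1}$, which fails for other norms. Lov\'asz and Scarf obtained a polynomial bound for each fixed $n$, and Kaib and Schnorr \cite{KS} analyzed the case $n=2$ in detail. Recently Bright \cite{Bright} and Hung \cite{Hung} showed that the Euclidean algorithm can make exponentially many swaps in the limiting case $\delta=1$. By \cite{LLL}, no Euclidean example exists for a fixed $\delta<1$.

\medskip
\noindent\textbf{Problem 2:} For fixed $\delta$, can a $\delta$-reduced basis for $F_P$ be computed in polynomial time by some algorithm?

\smallskip
Replacing the unit ball by an ellipsoid distorts the norm by a power of $n$. Applying LLL to the ellipsoid therefore guarantees \eqref{R2} only with a parameter that tends to zero with $n$.

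\medskip
The answer to Problem~1 is negative, however small $\delta$ is.

\begin{theorem}\label{th:lower}
For every $\delta\in(0,1)$ there is $c>0$ with the following property. For all sufficiently large $n$ there is a centrally symmetric rational polytope $P\subset\R^n$, given by $O_\delta(n)$ inequalities of total encoding length $O_\delta(n^2)$, such that every run for $F_P$ makes at least $2^{cn}$ swaps.
\end{theorem}

Every run makes at most $2^{O_\delta(n)}$ swaps times a polynomial in the encoding length (Lemma~\ref{lem:upper}). So Theorem~\ref{th:lower} is optimal up to the value of $c$.

As in \cite{Bright}, the algorithm in effect sorts a fixed list of vectors, and each comparison depends on the set of preceding vectors. When $\delta<1$, comparisons have to be reversed by a fixed factor, while no other lattice vector may become attractive. We achieve this by letting large blocks of vectors act together.

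The answer to Problem~2 is positive, however close $\delta$ is to $1$.

\begin{theorem}\label{th:alg}
For every fixed $\delta\in(0,1)$ there is a deterministic polynomial-time algorithm that, given $n$ and a full-dimensional rational polytope $P\subset\R^n$, computes a $\delta$-reduced basis of $\Z^n$ for $F_P$.
\end{theorem}

Both results are asymptotic. Our constant $c$ is very small, and the degree of the polynomial in Theorem~\ref{th:alg} is large and depends on $\delta$.

We call an index $i$ \emph{violated} if
\[
\min_{\mu\in\Z}F(b_{i+1}+\mu b_i\mid V_{i-1})<\delta\,\ell_i.
\]
This depends only on the flag. The operation at $i$ makes a swap exactly when $i$ is violated, and only swaps change the flag. The minimum above is at least $\ell_{i+1}$, so
\begin{equation}\label{eq:suff}
\ell_{i+1}\geq\delta\,\ell_i\implies i\text{ is not violated}.
\end{equation}

\section{General theory}

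We first recall the upper bound. The rest of the section prepares the proof of Theorem~\ref{th:lower}.

\subsection{The upper bound}

The next lemma is a form of the weighted-product argument of Lov\'asz and Scarf \cite{LS}. Let $U$ be the largest norm of a standard basis vector, and let $\lambda_1$ be the least norm of a nonzero integer vector.

\begin{lemma}\label{lem:upper}
Put $\eta=\log(1/\delta)$ and $\gamma=1+\eta^{-1}\log2$. Every run makes at most $\eta^{-1}n^2\gamma^n\log(nU/\lambda_1)$ swaps.
\end{lemma}

\begin{proof}
For a lattice of rank $k$ and covolume $1$, the volume of the unit ball lies between $2^k/(k!\,\ell_1\cdots\ell_k)$ and $2^k/(\ell_1\cdots\ell_k)$. The case $k=2$ shows that a swap at $i$ at most doubles $\ell_i\ell_{i+1}$. Minkowski's theorem in $V_k$ gives $\ell_1\cdots\ell_k\geq(\lambda_1/n)^k$. Also, a swap does not increase $\max_i\ell_i$.

Put $\omega_n=0$, $\omega_i=\gamma\omega_{i+1}+1$ and $\Psi=\sum\omega_i\log\ell_i$. A swap at $i$ lowers $\log\ell_i$ by some $g>\eta$ and raises $\log\ell_{i+1}$ by at most $\gamma g$. Hence it lowers $\Psi$ by more than $\eta$. By partial summation, $\Psi/\sum\omega_i$ stays between $\log(\lambda_1/n)$ and $\log U$. Finally, $\sum\omega_i\leq n^2\gamma^n$.
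\end{proof}

\subsection{Polytopes with prescribed quotient norms}

Let $m\geq1$ and $\A=\{0,\dots,2m\}\times\Z/4\Z$. The elements of $\A$ are \emph{letters}. The first coordinate $j(A)$ of a letter $A$ is its \emph{group}. Let $\N(A)$ be the set of letters $C\neq A$ with $|j(C)-j(A)|\leq3$. It has at most $27$ elements.

For a positive integer $w$, we work in the space with unit vectors $e_{A,i}$, where $A\in\A$ and $1\leq i\leq w$. For $u\in\{0,\dots,w\}^\A$ put
\[
E_u=\operatorname{span}_\R\{e_{C,i}:i\leq u_C\},\qquad |u|=\sum_Cu_C.
\]
We write $u+A$ for the point obtained by adding $1$ to $u_A$, and $(u-v)^+$ for the coordinatewise positive part. The point $u$ is \emph{$A$-admissible} if
\[
u_A<w,\qquad u_C=w\ \text{ for }j(C)<j(A)-3,\qquad u_C=0\ \text{ for }j(C)>j(A)+3.
\]

\begin{lemma}\label{lem:real}
For every integer $\Lambda\geq1$ there is $w\geq100$ such that the following holds for all $m$. Suppose that positive rationals $f_A(u)$ are given for all $A$ and all $A$-admissible $u$, and that
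\begin{align}
f_B(v)&\leq\Lambda f_A(u)\quad\text{whenever }|j(A)-j(B)|\leq6,\label{eq:range}\\
1-\frac{f_A(u)}{f_A(v)}&\leq\frac\Lambda w\,|(u-v)^+|.\label{eq:lip}
\end{align}
Then there is a polytope
\[
P=\{y:\ |\langle z^{A,u},y\rangle|\leq f_A(u)/2\ \text{ for all $A$ and all $A$-admissible }u\}
\]
such that $F_P(e_{A,u_A+1}\mid E_u)=f_A(u)$ for all these pairs. The entries of the vectors $z^{A,u}$ lie in a finite set of rationals depending only on $\Lambda$.
\end{lemma}

\begin{proof}
Put $k=500\Lambda^3$ and $r=(k+1)^{27}$. Let $h$ be a large multiple of $r$ such that $w=kh$ is a perfect square.

\emph{Step 1: one letter.} Fix $A$. Divide the $A$-admissible points into \emph{boxes} according to the values $\lfloor u_C/h\rfloor$, $C\in\N(A)$. There are at most $r$ boxes. Label them by distinct residues modulo $r$, and let $\chi(u)$ be the label of the box of $u$.

Let $u,v$ be $A$-admissible. A box $\chi$ is \emph{far} from $v$ if there is $C\in\N(A)$ such that all its points have $C$-coordinate at least $v_C+h$. For each far box choose one such letter $C_\chi$. If the box of $u$ is not far from $v$, then $u_C<v_C+2h$ for all $C\in\N(A)$.

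Define $p^{A,u}=p'+p''$ and $q^{A,v}=q'+q''$ as follows. Here $C$ ranges over $\N(A)$, and all other entries are zero:
\begin{align*}
p'_{C,i}&=1/(3\Lambda)&&\text{if }i\leq u_C,\\
p''_{C,i}&=r&&\text{if }i\leq u_C\text{ and }i\equiv\chi(u)\bmod r,\\
q'_{C,i}&=3\Lambda^2/w&&\text{if }v_C<i\leq v_C+2h,\\
q''_{C,i}&=1/h&&\text{if }v_C<i\leq v_C+h,\ C=C_\chi,\ i\equiv\chi\bmod r\text{ for a far box }\chi.
\end{align*}
Then $\langle p'',q''\rangle$ equals $1$ if the box of $u$ is far from $v$, and $0$ otherwise. The other three products are nonnegative. Since $q''$ has at most $h$ nonzero entries,
\begin{gather*}
\langle p',q'\rangle=\frac\Lambda w\sum_{C\in\N(A)}\min\bigl((u_C-v_C)^+,2h\bigr)\leq\frac{54\Lambda}k,\\
\langle p',q''\rangle\leq\frac1{3\Lambda},\qquad \langle p'',q'\rangle\leq\frac{162\Lambda^2}k.
\end{gather*}
So their sum is at most $1/\Lambda$. We claim that
\begin{equation}\label{eq:same}
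|1-\langle p^{A,u},q^{A,v}\rangle|\leq f_A(u)/f_A(v)\qquad\text{if }u_A=v_A.
\end{equation}
If the box of $u$ is far from $v$, the left side is at most $1/\Lambda$, and \eqref{eq:range} applies. Otherwise $\frac\Lambda w|(u-v)^+|=\langle p',q'\rangle\leq\langle p^{A,u},q^{A,v}\rangle\leq1$, and \eqref{eq:lip} applies.

\emph{Step 2: signs.} For large $w$ there are $52w$ sequences in $\{\pm1\}^w$ such that any two of them, $s$ and $s'$, satisfy
\begin{equation}\label{eq:signs}
\Bigl|\sum_{i\in I}s(i)s'(i)\Bigr|\leq w^{2/3}
\end{equation}
for every arithmetic progression $I\subset\{1,\dots,w\}$. Indeed, by Hoeffding's inequality, random sequences fail with probability at most $2(52w)^2w^3\exp(-w^{1/3}/2)$. Assign them to the $52w$ coordinates of thirteen consecutive groups, and repeat the assignment periodically. Let $s_\alpha$ be the sequence assigned to the coordinate $\alpha$.

For a vector $x$, let $s_\alpha x$ have entries $s_\alpha(i)x_{C,i}$. With $\alpha=(A,u_A+1)$, define
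\[
z^{A,u}=e_\alpha+w^{-1/2}s_\alpha p^{A,u},\qquad
y^{A,u}=f_A(u)\bigl(e_\alpha-w^{1/2}s_\alpha q^{A,u}\bigr).
\]
We show that for all admissible pairs
\begin{equation}\label{eq:feas}
|\langle z^{A,u},y^{B,v}\rangle|\leq f_A(u).
\end{equation}
Let $\beta=(B,v_B+1)$. If $\alpha=\beta$, this is \eqref{eq:same}. If $|j(A)-j(B)|>6$, the two vectors have disjoint supports. In the remaining case write $p=p^{A,u}$ and $q=q^{B,v}$. Then
\[
\frac{|\langle z^{A,u},y^{B,v}\rangle|}{f_B(v)}\leq w^{-1/2}p_\beta+w^{1/2}q_\alpha+\sum_{C\in\N(A)}\Bigl|\sum_is_\alpha(i)s_\beta(i)p_{C,i}q_{C,i}\Bigr|.
\]
The entries of $p$ are $O_\Lambda(1)$, and those of $q$ are $O_\Lambda(1/w)$. For each $C$, the range of $i$ splits into at most $5r$ progressions on which $p_{C,i}q_{C,i}$ is constant. By \eqref{eq:signs}, the right side is $O_\Lambda(w^{-1/3})$. For large $w$ it is at most $1/\Lambda$, and \eqref{eq:range} gives \eqref{eq:feas}.

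\emph{Step 3: the polytope.} Increase $u$ from $0$ to $(w,\dots,w)$ one unit at a time, treating the letters in order of their groups. Every pair $(A,u)$ met in this way is admissible, and the corresponding vectors $z^{A,u}$ form a unitriangular matrix. Hence $P$ is bounded. It is symmetric and contains $0$ in its interior, so $F_P(x)=\max_{y\in2P}\langle x,y\rangle$.

Since $z^{A,u}\in e_\alpha+E_u$, we have $F_P(e_\alpha\mid E_u)\leq f_A(u)$. By \eqref{eq:feas}, $y^{A,u}\in2P$. This vector is orthogonal to $E_u$ and has $\alpha$-coordinate $f_A(u)$, which gives the opposite inequality.
\end{proof}

\subsection{A square complex}

We identify subsets of $\A$ with vertices of the cube $[0,1]^\A$ and write $S+A$ for $S\cup\{A\}$.

At \emph{level} $j$, the symbols $\W0,\W1,\W2,\W3$ denote the letters $(j,0),\dots,(j,3)$, and $\W a,\W b,\W c,\W d$ denote $(j+1,0),\dots,(j+1,3)$. A word at level $j$ denotes the set formed by its letters and all letters of groups less than $j$. For example, $\W{0123}$ and $\W{0123b}$ at level $j$ are the empty word and the word $\W1$ at level $j+1$.

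The following table assigns an ordered list $R(S)$ of letters to certain sets $S$, which we call \emph{listed}.
\[
\begin{array}{l@{\qquad}ll@{\qquad}ll}
\toprule
\text{Levels}&S&R(S)&S&R(S)\\
\midrule
0\leq j\leq m&\text{empty word}&\W{1,2,3}&&\\
&\W0&\W{3,1}&\W2&\W{1,3}\\
&\W1&\W{0,2}&\W3&\W{2,0}\\
\midrule
0\leq j<m&\W{01}&\W{3,2}&\W{23}&\W{1,0}\\
&\W{12}&\W{0,a,3}&\W{30}&\W{2,a,1}\\
&\W{012}&\W{3,d,a}&\W{230}&\W{1,d,a}\\
&\W{123}&\W{a,b,0}&\W{301}&\W{a,b,2}\\
&\W{12a}&\W{0,3}&\W{30a}&\W{2,1}\\
&\W{012a}&\W{d,3}&\W{230a}&\W{d,1}\\
&\W{012d}&\W{3,a}&\W{230d}&\W{1,a}\\
&\W{123a}&\W{0,b}&\W{301a}&\W{2,b}\\
&\W{123b}&\W{a,0}&\W{301b}&\W{a,2}\\
&\W{012ad}&\W3&\W{230ad}&\W1\\
&\W{123ab}&\W0&\W{301ab}&\W2\\
\bottomrule
\end{array}
\]
The right half is obtained from the left by adding $2$ modulo $4$ to the digits. Listed sets have at most $4m+1$ elements. The sets $\W{01},\W{12},\W{23},\W{30}$ at level $m$ have $4m+2$ elements, and we call them \emph{middle}. If $A$ occurs in $R(S)$, then $S+A$ is listed or middle.

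Suppose that $|S|\leq4m$ and that $B$ immediately follows $A$ in $R(S)$. Inspection of the table gives two properties.
\begin{enumerate}
\item[(T1)] $R(S+A)$ ends with $B$, and $R(S+B)$ begins with $A$.
\item[(T2)] If $R(S+B)$ has only one letter, then $B$ is last in $R(S)$, and $R(S+A)$ has more than one letter.
\end{enumerate}
The hypothesis of (T2) holds only for $S=\W{012d},\W{230d},\W{123a},\W{301a}$.

For each $A$ in $R(S)$ we take the edge $S\to S+A$. It is \emph{falling} if $A$ is last in $R(S)$, and \emph{rising} otherwise. Whenever $B$ immediately follows $A$ in $R(S)$, we take the square $(S;A,B)$ with vertices $S$, $S+A$, $S+B$, $S+A+B$. Its \emph{old route} is $S\to S+A\to S+A+B$, and its \emph{new route} passes through $S+B$.

Define the \emph{mirror} by $(j,i)^*=(2m-j,i+2)$ and $S^*=\{A^*:A\notin S\}$. It sends the edge $S\to T$ to $T^*\to S^*$, and the square $(S;A,B)$ to $((S+A+B)^*;B^*,A^*)$. Thus it sends old routes to old routes. We declare the image of a rising edge to be falling, and conversely. The mirror fixes each middle set. It also fixes each of the four squares with $|S|=4m+1$, which we call middle squares.

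Let $X\subset[0,1]^\A$ be the union of all these edges and squares and their mirror images. By (T1) and the last remark, the sides of every square are edges of $X$. By construction, for each edge or square there is $j$ such that all its points $x$ satisfy
\begin{equation}\label{eq:local}
x_C=1\ \text{ for }j(C)<j,\qquad x_C=0\ \text{ for }j(C)>j+1.
\end{equation}

\begin{lemma}\label{lem:X}
\textup{(i)} Two consecutive edges of $X$ form the old route of a square if and only if the first is rising and the second is falling.

\textup{(ii)} There are numbers $g_A(T)\in[-4,4]$, for $A\in\A$ and $T\subseteq\A$, with these properties. If an edge with letter $A$ enters $T$, then $g_A(T)\leq1$. If such an edge leaves $T$, then $g_A(T)\geq0$. At every vertex $T$ of a square $(S;A,B)$ we have $g_A(T)-g_B(T)\geq1$.
\end{lemma}

\begin{proof}
(i) If the common vertex of the two edges is listed, this follows from (T1). Exactly one rising edge enters a middle set. Its mirror image is the only falling edge leaving that set, and the two form the old route of a middle square. The other cases follow by symmetry.

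(ii) Let $A$ occur in $R(S)$. Let $g_A(S)$ be twice the number of letters after $A$ in $R(S)$, and put
\[
g_A(S+A)=\begin{cases}
1&\text{if $A$ is not last in }R(S),\\
-1&\text{if $A$ is the only letter of }R(S),\\
-2&\text{otherwise.}
\end{cases}
\]
For the two endpoints $T$ of this edge put $g_{A^*}(T^*)=1-g_A(T)$. All remaining values are $0$. The bounds on $g_A(T)$ are clear.

By symmetry, it remains to check the squares $(S;A,B)$ with $S$ listed. For a middle square, the pairs $(g_A,g_B)$ at $S$, $S+A$, $S+B$, $S+A+B$ are $(2,0)$, $(1,0)$, $(3,-2)$, $(1,-1)$.

Let $|S|\leq4m$. At $S$ the difference is $2$. At $S+A$ the pair is $(1,0)$, by (T1). At $S+B$ we have $g_A\geq2$ and $g_B\leq1$, unless $R(S+B)$ has one letter; in that case the pair is $(0,-2)$, by (T2). At $S+A+B$, (T1) gives $g_A\in\{1,-1\}$ and $g_B\in\{-1,-2\}$, and (T2) excludes the pair $(-1,-1)$.
\end{proof}

A \emph{path} in $X$ is a directed edge path from $\emptyset$ to $\A$. A \emph{flip} replaces the old route of a square by its new route. The \emph{initial path} follows the first letter of each list until it reaches a middle set, and continues with its own mirror image.

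\begin{lemma}\label{lem:count}
A sequence of flips from the initial path to a path whose first edge is falling has length at least $2^{m+1}$.
\end{lemma}

\begin{proof}
For $S\neq\emptyset$, let $\nu(S)$ be the number of flips that remove $S$ from the path. Put $\nu(\emptyset)=1$.

Let $S\neq\emptyset$ be listed. When $S$ enters the path, the next letter is the first letter of $R(S)$, by (T1). The same holds if $S$ is on the initial path. When $S$ is removed, the next letter is the last letter of $R(S)$, again by (T1). In between, the next letter changes only by flips of squares $(S;A,B)$, each of which advances it one place in $R(S)$. Hence every square $(S;A,B)$ is flipped at least $\nu(S)$ times. By hypothesis, this also holds for $S=\emptyset$.

A flip of $(S;A,B)$ removes $S+A$. By induction, for $|T|\leq4m+2$, the number $\nu(T)$ is at least the number of chains of rising edges from $\emptyset$ to $T$.

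At each level call $\W{01},\W{23}$ even and $\W{12},\W{30}$ odd. At each level $j<m$ the following chains are rising:
\begin{align*}
&\W{01}\to\W{301}\to\W{301a}\to\W{0123a}\to\W{0123da},\\
&\W{12}\to\W{012}\to\W{0123}\to\W{0123b}\to\W{0123ab},\\
&\W{12}\to\W{012}\to\W{0123}\to\W{0123c}\to\W{0123bc},\\
&\W{12}\to\W{012}\to\W{012d}\to\W{0123d}\to\W{0123cd}.
\end{align*}
So are the chains obtained by adding $2$ to the digits. Thus an even set leads to one odd set of the next level, and an odd set leads to two even sets and one odd set. We start with $\emptyset\to\W1\to\W{01}$ and $\emptyset\to\W2\to\W{12}$. By induction, at least $2^j$ rising chains end at even sets of level $j$, and at least $2^j$ end at odd sets. Take $j=m$.
\end{proof}

\subsection{Subdivision}

Let $w\geq100$ and dilate $X$ to $wX$. The words vertex, edge and square now refer to the dilated ones. A \emph{step} is a segment $u\to u+A$ contained in $wX$, with $u$ integral. Each square $(S;A,B)$ splits into $w^2$ \emph{small squares}, with old routes $u\to u+A\to u+A+B$. Paths in $wX$ consist of steps, and flips are made across small squares. The initial path is the dilate of the initial path of $X$.

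A step on an edge inherits the type of that edge. Any other step passes through the interior of a unique square $(S;A,B)$. It is rising if its letter is $A$, and falling if its letter is $B$.

\begin{lemma}\label{lem:sub}
A sequence of flips in $wX$ from the initial path to a path admitting no flip has length at least $2^{m+1}$.
\end{lemma}

\begin{proof}
We first show that a rising step followed by a falling step is the old route of a small square. Let $v$ be their common point. If $v$ is interior to a square, this is the definition. If $v$ is a vertex, it follows from Lemma~\ref{lem:X}(i).

Let $v$ be interior to an edge $e$. If the rising step is not on $e$, then $e$ is the second edge of the old route of the square containing that step, so $e$ is falling. Similarly, if the falling step is not on $e$, then $e$ is rising. The steps cannot both lie on $e$, since their types differ. So exactly one lies on $e$, and the two form an old route inside the square containing the other.

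Consequently, in the final path the first step is falling or the last step is rising. The mirror preserves flips and the initial path, so we may assume that the first step is falling.

The map $u\mapsto\{A:u_A\geq1\}$ sends paths in $wX$ to paths in $X$, after repetitions are deleted. It preserves the initial path and the first letter. A flip across the small square at $u$ with letters $A,B$ becomes a flip in $X$ if $u_A=u_B=0$, and has no effect otherwise. Now apply Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:H}
There are functions $H_A\colon\{0,\dots,w\}^\A\to\Z$ such that
\begin{equation}\label{eq:H}
\bigl|H_A(u)+41|u|\bigr|\leq4w+33,\qquad 0\leq H_A(u)-H_A(u+C)\leq82.
\end{equation}
Moreover, two steps $u\to u+A\to u+A+B$ with $A\neq B$ form the old route of a small square if and only if $H_A(u)-H_B(u)\geq w-16$.
\end{lemma}

\begin{proof}
Extend $g_A$ multilinearly to $[0,1]^\A$ and put $G_A(u)=\lfloor w\,g_A(u/w)\rfloor$. Then $|G_A|\leq4w$ and $|G_A(u+C)-G_A(u)|\leq8$. Let $\iota_A(u)=0$ if $u\to u+A$ is a step, and $\iota_A(u)=1$ otherwise. The functions
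\[
H_A(u)=G_A(u)+33\,\iota_A(u)-41|u|
\]
satisfy \eqref{eq:H}.

Consider two steps as in the statement, and put $v=u+A$. Suppose first that they lie in one square. Then $\iota_A(u)=\iota_B(u)=0$. If they form an old route, Lemma~\ref{lem:X}(ii) gives $G_A(v)-G_B(v)\geq w$, so $H_A(u)-H_B(u)\geq w-16$. If they form a new route, the same argument gives $H_A(u)-H_B(u)\leq16-w$.

Now suppose that no square contains both steps. Then $v$ is not interior to a square. Nor is it interior to an edge with letter $A$ or $B$, since one step would then lie on that edge and the other in a square containing it. So $v$ is a vertex, or is interior to an edge with a third letter. In the second case each step lies in a square having this edge as a side.

In both cases, every vertex of the smallest face containing $v$ is entered by an edge with letter $A$ and left by an edge with letter $B$. Lemma~\ref{lem:X}(ii) gives $G_A(v)-G_B(v)\leq w$. Also $u_A=w-1$. If $u\to u+B$ were a step, it would pass through the interior of a square with letters $A,B$, and this square would contain both given steps. Hence $\iota_B(u)=1$, and
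\[
H_A(u)-H_B(u)\leq w+16-33=w-17.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:lower}}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Take $w$ from Lemma~\ref{lem:real} with $\Lambda=\lceil\delta^{-4400}\rceil$. Choose a rational $\rho>1$ with
\begin{equation}\label{eq:rho}
\rho^{w-17}<1/\delta<\rho^{w-16}.
\end{equation}
Since $w\geq100$, we have $\rho^{82}<1/\delta$ and $\rho^w<\delta^{-2}$. First let $n=(8m+4)w$, and put $f_A(u)=\rho^{H_A(u)}$.

We check the hypotheses of Lemma~\ref{lem:real}. If $|j(A)-j(B)|\leq6$, an $A$-admissible $u$ and a $B$-admissible $v$ agree outside thirteen groups. By \eqref{eq:H},
\[
H_B(v)-H_A(u)\leq8w+66+41\cdot52w\leq2200w,
\]
which gives \eqref{eq:range}. Passing from $v$ to $u$ through their coordinatewise maximum gives $H_A(v)-H_A(u)\leq82|(u-v)^+|$. Therefore
\[
1-\frac{f_A(u)}{f_A(v)}\leq\log\frac{f_A(v)}{f_A(u)}\leq\frac{164\log(1/\delta)}w\,|(u-v)^+|,
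\]
which gives \eqref{eq:lip}.

Let $P$ be the resulting polytope and $F=F_P$. It has at most $2n(w+1)^{27}$ inequalities. Their coefficients have $O_\delta(1)$ bits, and their right sides have $O_\delta(n)$ bits.

A path in $wX$ determines a flag, formed by the spaces $E_u$ along it. Number the coordinates so that the standard basis has the flag of the initial path. We claim that, for a basis with the flag of a path, the possible swaps are exactly the flips of that path.

Consider an index, and let $u\to v=u+A\to v+B$ be the corresponding steps. Put $\alpha=(A,u_A+1)$ and $\beta=(B,v_B+1)$. By \eqref{eq:local}, the coordinates of $v$ equal $w$ on the groups below $j(A)-1$ and vanish on the groups above $j(A)+1$. The same holds with $B$ in place of $A$. Hence $|j(A)-j(B)|\leq3$, and all arguments of $f_A$ and $f_B$ below are admissible.

Modulo $E_u$ and up to sign, the vectors $b_{i+1}+\mu b_i$ are the vectors $e_\beta+\mu e_\alpha$, $\mu\in\Z$. Also $\ell_i=f_A(u)$. If $A=B$, then for every $\mu$
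\[
F(e_\beta+\mu e_\alpha\mid E_u)\geq f_A(v)\geq\rho^{-82}f_A(u)>\delta f_A(u).
\]
So the index is not violated. If $A\neq B$ and $\mu\neq0$, then
\[
F(e_\beta+\mu e_\alpha\mid E_u)\geq F(e_\alpha\mid E_{u+B})=f_A(u+B)>\delta f_A(u).
\]
Thus the index is violated exactly when $f_B(u)<\delta f_A(u)$. By \eqref{eq:rho} and Lemma~\ref{lem:H}, this happens exactly when the two steps form an old route. In that case $\mu=0$ is the only minimizer, so the swap replaces $E_{u+A}$ by $E_{u+B}$. This proves the claim.

Every run therefore yields a sequence of flips ending at a path that admits no flip. By Lemma~\ref{lem:sub}, it makes at least $2^{m+1}$ swaps.

For general $n$, take the largest $m$ with $n_0=(8m+4)w\leq n$. Replace $P$ by $P\times[-M,M]^{n-n_0}$, where $M=\max f_A(u)$. By \eqref{eq:suff}, no index $i\geq n_0$ is ever violated. The theorem follows with $c=1/(9w)$.
\end{proof}

\section{Proof of Theorem \ref{th:alg}}

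Throughout this section, $F=F_P$ and $|x|$ is the standard Euclidean length. A \emph{piece} is a quotient $L'/L''$ of primitive sublattices $L''\subseteq L'$ of $\Z^n$, with the norm $F(\,\cdot\mid\R L'')$. Bases of the successive pieces of a chain of sublattices lift to a basis of $\Z^n$, and their profiles are concatenated.

If no index of a basis is violated, enforcing \eqref{R1} at each index makes it $\delta$-reduced. This takes polynomial time, by binary search in $\mu$. So it suffices to find a chain of pieces, with bases that have no violated index, such that the profile does not decrease from the end of one piece to the start of the next.

We use three known algorithms. All are deterministic.
\begin{enumerate}
\item \emph{Rounding} \cite[Theorem~4.6.1]{GLS}. In polynomial time one finds a rational Euclidean norm with $\|x\|\leq F(x)\leq N\|x\|$, where $N=2n^2$. These inequalities pass to all pieces.
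\item \emph{Slide reduction} \cite{GN}. For a fixed $k\geq2$ dividing the rank, one finds in polynomial time a basis of a Euclidean lattice whose Gram--Schmidt vectors satisfy
\[
\|c_i^*\|\leq2\|c_{i+1}^*\|,\qquad\|c_{ik+1}^*\|\leq(2k)^{k/(k-1)}\|c_{ik+k+1}^*\|.
\]
\item \emph{Shortest vectors} \cite{DPV,DV}. A shortest nonzero vector of a lattice of rank $d$, in any norm given by an oracle, can be found in time $2^{O(d)}$ times a polynomial in the input size.
\end{enumerate}

\subsection{A preliminary basis}

\begin{lemma}\label{lem:start}
For every fixed $\epsilon>0$ one can find in polynomial time a basis $c_1,\dots,c_n$ of $\Z^n$ whose logarithmic profile $h_i=\log\ell_i$ satisfies
\[
h_j\geq h_i-\epsilon(j-i)-C_\epsilon-\log N\qquad(i\leq j),
\]
where $C_\epsilon$ depends only on $\epsilon$.
\end{lemma}

\begin{proof}
Choose $k$ with $\log(2k)\leq\epsilon(k-1)$, and apply slide reduction for $\|\cdot\|$. Use the second inequality across the whole blocks between $i$ and $j$, and the first at the remaining indices, of which there are at most $2k$. Since $\|c_i^*\|\leq\ell_i\leq N\|c_i^*\|$, we may take $C_\epsilon=2k\log2$.

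If $k\nmid n$, first append fewer than $k$ vectors that are orthogonal to $\R^n$ and to each other, and longer than $2^{n+k}\max_i\|e_i\|$. The inequalities $\|c_i^*\|\leq2\|c_{i+1}^*\|$ then force the first $n$ output vectors to form a basis of $\Z^n$.
\end{proof}

\subsection{Pieces with increasing profile}

A basis $b_1,\dots,b_d$ of a piece is a \emph{Korkine--Zolotarev (KZ) basis} if each $b_i$ is a shortest nonzero lattice vector modulo $V_{i-1}$. Such a basis has no violated index.

\begin{lemma}\label{lem:KZ}
Let a piece be given with a basis $c_1,\dots,c_d$ of profile $\ell'_1,\dots,\ell'_d$. Suppose that $\ell'_j>\ell'_i$ whenever $j\geq i+W$. Then a KZ basis can be computed in time $2^{O(W)}$ times a polynomial in the input size. Its profile satisfies $\ell_1\geq\min_j\ell'_j$ and $\ell_i\leq\max_j\ell'_j$ for all $i$.
\end{lemma}

\begin{proof}
Let $U_j$ be the span of $c_1,\dots,c_j$, with $U_j=U_d$ for $j>d$. A lattice vector in $U_l\setminus U_{l-1}$ has norm at least $\ell'_l$ modulo $U_{l-1}$. This gives the bound on $\ell_1$.

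Suppose that $b_1,\dots,b_{i-1}$ have been found and lie in $U_{i+W-2}$. Let $j\leq i$ be the least index with $c_j\notin V_{i-1}$. Then
\[
\ell_i\leq F(c_j\mid V_{i-1})\leq\ell'_j.
\]
A lattice vector in $U_l\setminus U_{l-1}$ with $l\geq i+W$ has norm at least $\ell'_l>\ell'_j$ modulo $V_{i-1}$. Hence $b_i\in U_{i+W-1}$, and it is found by one shortest vector computation in rank at most $W$.

If the piece is $L'/L''$, the lattice generated by $L''$ and lifts of $b_1,\dots,b_i$ has determinant at most $(\max_j\ell'_j)^i\det L''$ for $\|\cdot\|$. We apply LLL to this lattice after each stage. This keeps the input sizes of all stages bounded by one polynomial.
\end{proof}

\subsection{Pieces with flat profile}

The first lemma is Seysen's reduction \cite{Seysen}.

\begin{lemma}\label{lem:Seysen}
There is a function $s(d)=\exp O(\log^2d)$ with the following property. Given a basis of a piece of rank $d$ with profile in $[\lambda,\lambda e^\Delta]$, one can find in polynomial time a basis $u_1,\dots,u_d$ such that
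\[
\frac{\lambda|x|}{Ns(d)}\leq F\Bigl(\sum x_iu_i\Bigr)\leq Ns(d)e^\Delta\lambda|x|\qquad(x\in\R^d).
\]
\end{lemma}

\begin{proof}
In orthonormal coordinates for $\|\cdot\|$, the basis matrix is $DU$. Here $D$ is diagonal with entries in $[\lambda/N,\lambda e^\Delta]$, and $U$ is upper unitriangular. It suffices to bound the operator norms of $U$ and $U^{-1}$ by $s(d)$, using integer column operations. Reduce the two diagonal blocks $U_1,U_2$ of half the size recursively, and write
\[
U=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix}\begin{pmatrix}I&Y\\0&I\end{pmatrix}.
\]
Further column operations bring the entries of $Y$ into $[-\frac12,\frac12]$. So we may take $s(1)=1$ and $s(d)=d\,s(\lceil d/2\rceil)$.
\end{proof}

Fix a rational $\theta\in(\delta,1)$. The next lemma finds a sublattice whose profile descends from far above $\lambda$ to far below it, while the quotient stays under control. The approximation of a prescribed lattice by a scaled primitive sublattice is in the spirit of \cite{SVC}.

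\begin{lemma}\label{lem:ramp}
There is $\kappa_0=\kappa_0(\delta,\theta)$ with the following property. Let $\lambda>0$ and $\kappa\geq\max(p,\kappa_0)$ be rational. Let a piece $M$ of rank $4p$ have a basis with
\[
\kappa^{-1}\lambda|x|\leq F\Bigl(\sum x_iu_i\Bigr)\leq\kappa\lambda|x|\qquad(x\in\R^{4p}).
\]
Then one can compute in polynomial time a primitive sublattice $\Gamma\subset M$ of rank $2p$, together with
\begin{enumerate}
\item[\textup{(i)}] a basis of $\Gamma$ with $\ell_1\geq\lambda\theta^{-p}$, $\ell_{2p}\leq\lambda\kappa^6\theta^p$, and $\ell_{i+1}\geq\delta\ell_i$ for all $i<2p$;
\item[\textup{(ii)}] a basis of $M/\Gamma$ with profile in $[\lambda\kappa^{-8},\lambda\kappa]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $\lambda=1$, and use the basis to identify $M$ with $\Z^{2p}\oplus\Z^{2p}$. Put $E=\R^{2p}\oplus0$. Divide $u_1,\dots,u_{2p}$ by their profile values, which lie in $[\kappa^{-1},\kappa]$. This gives a basis $f_1,\dots,f_{2p}$ of $E$ with profile $1,\dots,1$.

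For $1\leq i\leq p$ put $i'=2p+1-i$, $t_i=\theta^{i-p}$, $q_i=\lceil t_i\rceil$, and
\[
g_i=t_if_i,\qquad g_{i'}=\frac{t_i}{q_i}f_i+\frac1{t_i}f_{i'}.
\]
The basis $g_1,\dots,g_{2p}$ is triangular with respect to the $f_i$. Its profile is
\begin{equation}\label{eq:ramp}
t_1,\dots,t_p,\ t_p^{-1},\dots,t_1^{-1},
\end{equation}
and each term is $\theta$ or $1$ times the preceding one.

The lattice generated by these vectors also has the basis formed by $g_{i'}$ and $q_ig_{i'}-g_i=(q_i/t_i)f_{i'}$, for $1\leq i\leq p$. With respect to the $f_i$, this second basis consists of $2\times2$ blocks of determinant $1$ and norm at most $3$. Hence its matrix $G$ with respect to the $u_i$ has operator norms $\|G\|,\|G^{-1}\|\leq3\kappa$.

Put $Q=\kappa^5$, and round the entries of $QG$ to obtain an integer matrix $Z$ with $\|Z-QG\|\leq p$. Let
\[
\Gamma=\{(Zx,x):x\in\Z^{2p}\}.
\]
Then $M=\Gamma\oplus(\Z^{2p}\oplus0)$, so $\Gamma$ is primitive. Define a linear map $\Phi$ on $E$ by $\Phi(QGx,0)=(Zx,x)$. For $\xi=(QGx,0)$ we have
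\[
F(\Phi\xi-\xi)\leq\kappa(p+1)|x|\leq2\kappa^2|x|,\qquad F(\xi)\geq\frac{\kappa^3}3|x|.
\]
So $\Phi$ changes all norms, and hence all quotient norms, by factors in $[1-6/\kappa,1+6/\kappa]$. The vectors $\Phi(Qg_i)$ form a basis of $\Gamma$. Up to these factors, its profile is $Q$ times \eqref{eq:ramp}. This gives (i) for large $\kappa_0$.

For all $x,y\in\R^{2p}$ and large $\kappa_0$,
\[
|y|\leq(1+\|Z\|)\,|(y+Zx,x)|\leq\kappa^8F(y+Zx,x).
\]
Thus the norm of $(y,0)$ modulo $\R\Gamma$ lies between $\kappa^{-8}|y|$ and $\kappa|y|$. The images of $u_1,\dots,u_{2p}$ therefore satisfy (ii).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th:alg}]
Apply Lemma~\ref{lem:start} with $\epsilon=\frac1{400}\log(1/\theta)$. Choose a multiple $p=O_\delta(\log2n)$ of $400$ so large that $\sigma=\epsilon p$ satisfies
\[
\sigma\geq C_\epsilon+\log N,\qquad e^\sigma\geq\max\bigl(s(4p),p,\kappa_0\bigr).
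\]
Then $e^\sigma$ is rational, $\theta^{-p}=e^{400\sigma}$, and
\begin{equation}\label{eq:drop}
h_j\geq h_i-5\sigma\qquad(0\leq j-i\leq4p).
\end{equation}

Call an interval of $4p$ consecutive indices \emph{flat} if the values $h_i$ on it differ by at most $20\sigma$. Choose a maximal family of disjoint flat intervals $I_1<\dots<I_k$. It splits the indices into consecutive intervals
\[
J_0,\ I_1,\ J_1,\ \dots,\ I_k,\ J_k.
\]
Each $J_t$ is possibly empty and contains no flat interval.

Suppose that $[i,i+4p)$ is not flat and that $i+4p\leq n$. Pick $l,l'$ in this interval with $h_{l'}>h_l+20\sigma$. By \eqref{eq:drop},
\[
h_{i+4p}\geq h_{l'}-5\sigma>h_l+15\sigma\geq h_i+10\sigma.
\]
Iterating and using \eqref{eq:drop} once more gives
\begin{equation}\label{eq:rise}
h_j\geq h_i-5\sigma+10\sigma\Bigl\lfloor\frac{j-i}{4p}\Bigr\rfloor\qquad\text{if }i\leq j\leq n\text{ and }[i,j)\subseteq J_t.
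\end{equation}
For $t\geq1$ put $a_t=\min_{i\in I_t}h_i$ and $j_t=1+\max I_t$. By \eqref{eq:drop} and \eqref{eq:rise},
\begin{equation}\label{eq:rise2}
h_j\geq a_t-10\sigma+10\sigma\Bigl\lfloor\frac{j-j_t}{4p}\Bigr\rfloor\qquad\text{if }j\in J_t\text{ or }j=\min I_{t+1}.
\end{equation}

\emph{The pieces.} An interval of indices defines a piece, generated by the corresponding $c_i$ modulo the earlier ones. Apply Lemmas~\ref{lem:Seysen} and~\ref{lem:ramp} to the piece of $I_t$, with $\lambda=e^{a_t}$ and $\kappa=e^{22\sigma}$. We obtain a sublattice $\Gamma_t$ with a basis that has no violated index, by \eqref{eq:suff}. Its logarithmic profile
\begin{equation}\label{eq:ends}
\text{starts at a value}\ \geq a_t+400\sigma\quad\text{and ends at a value}\ \leq a_t-268\sigma.
\end{equation}

Let $T_0$ be the piece of $J_0$, omitted if $J_0$ is empty. For $t\geq1$, let $T_t$ be the piece of $I_t\cup J_t$ modulo $\Gamma_t$. By Lemma~\ref{lem:ramp}(ii), $T_t$ has a basis whose logarithmic profile consists of $2p$ numbers in $[a_t-176\sigma,a_t+22\sigma]$, followed by the $h_j$ with $j\in J_t$.

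These bases satisfy the hypothesis of Lemma~\ref{lem:KZ} with $W=20p$. For two entries from $J_t$, this follows from \eqref{eq:rise}. An entry $h_j$ at least $20p$ places after one of the first $2p$ entries has $j-j_t\geq18p$, so $h_j\geq a_t+30\sigma$ by \eqref{eq:rise2}. Since $W=O_\delta(\log2n)$, we can compute a KZ basis of every $T_t$ in polynomial time.

\emph{The junctions.} Concatenate the bases of $T_0,\Gamma_1,T_1,\dots,\Gamma_k,T_k$. No index inside a piece is violated.

By Lemma~\ref{lem:KZ} and \eqref{eq:rise2}, for $t\geq1$ the logarithmic profile of the KZ basis of $T_t$ starts at a value at least $a_t-176\sigma$. By \eqref{eq:ends}, this exceeds the last value for $\Gamma_t$.

Now let $0\leq t<k$ and $i=\min I_{t+1}$. By \eqref{eq:rise}, $h_j\leq h_i+5\sigma$ for $j\in J_t$. If $t\geq1$, then \eqref{eq:rise2} also gives $a_t+22\sigma\leq h_i+32\sigma$. By Lemma~\ref{lem:KZ}, the logarithmic profile of the KZ basis of $T_t$ ends at a value at most
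\[
h_i+32\sigma\leq a_{t+1}+52\sigma.
\]
By \eqref{eq:ends}, this is less than the first value for $\Gamma_{t+1}$.

Thus the profile increases at every junction, and by \eqref{eq:suff} no index is violated. The computations for different $t$ depend only on the preliminary basis, so the total time is polynomial. Enforcing \eqref{R1} gives a $\delta$-reduced basis.
\end{proof}

\section*{AI assistance}

The proofs and the text were produced by Claude, an AI system. They have not been refereed or machine-checked.

\begin{thebibliography}{99}

\bibitem{AE} K.~Aardal and F.~Eisenbrand, \emph{Integer programming, lattices, and results in fixed dimension}, in: Discrete Optimization, Handbooks Oper. Res. Management Sci.~12, Elsevier, 2005, 171--243.

\bibitem{Bright} C.~Bright, \emph{Optimal LLL requires exponential time}, arXiv:2612.40935.

\bibitem{CRSS} W.~Cook, T.~Rutherford, H.~E.~Scarf and D.~Shallcross, \emph{An implementation of the generalized basis reduction algorithm for integer programming}, ORSA J. Comput.~5 (1993), 206--212.

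\bibitem{DPV} D.~Dadush, C.~Peikert and S.~Vempala, \emph{Enumerative lattice algorithms in any norm via M-ellipsoid coverings}, Proc. FOCS 2011, 580--589.

\bibitem{DV} D.~Dadush and S.~Vempala, \emph{Near-optimal deterministic algorithms for volume computation and lattice problems via M-ellipsoids}, arXiv:1201.5972; see also Proc. Natl. Acad. Sci. USA~110 (2013), 19237--19245.

\bibitem{GN} N.~Gama and P.~Q.~Nguyen, \emph{Finding short lattice vectors within Mordell's inequality}, Proc. STOC 2008, 207--216.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{Hung} Y.-L.~Hung, \emph{Exponentially many swaps in LLL at $\delta=1$}, Cryptology ePrint Archive, Paper 2026/3400.

\bibitem{KS} M.~Kaib and C.~P.~Schnorr, \emph{The generalized Gauss reduction algorithm}, J. Algorithms~21 (1996), 565--578.

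\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra, Jr. and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann.~261 (1982), 515--534.

\bibitem{LS} L.~Lov\'asz and H.~E.~Scarf, \emph{The generalized basis reduction algorithm}, Math. Oper. Res.~17 (1992), 751--764.

\bibitem{Seysen} M.~Seysen, \emph{Simultaneous reduction of a lattice basis and its reciprocal basis}, Combinatorica~13 (1993), 363--376.

\bibitem{SVC} N.~J.~A.~Sloane, V.~A.~Vaishampayan and S.~I.~R.~Costa, \emph{A note on projecting the cubic lattice}, Discrete Comput. Geom.~46 (2011), 472--478.

\end{thebibliography}

\end{document}
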